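\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\Le}{{\rm Le}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bG}{{\mathbf G}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

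\begin{document}
\title{Quenching by shear flows at non-unit Lewis number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flame extinction by strong shear flows in the thermo-diffusive
system with an ignition reaction. At Lewis number one the system reduces to
a single equation, and Kiselev and Zlato\v s showed that extinction is
decided by the length of the longest plateau of the velocity profile. We
find the sharp critical length for the system itself, which has no comparison
principle. It is an explicit, strictly increasing function of the Lewis
number. The result holds for Lewis numbers near one and near zero, and for
all Lewis numbers up to one under an explicit condition on the reaction. For
plateaux moving exactly at the mean velocity of the flow we obtain the
threshold only for extinction in bounded time. The proofs use integration by
parts on Wiener space, a Lyapunov functional, and a degree-theoretic
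construction of drifting flame balls.
\end{abstract}

\maketitle

\section{Introduction}\label{S.1}

In the constant density approximation, a premixed flame in a prescribed shear
flow is governed by the thermo-diffusive system
\begin{equation}\label{1.1}
\begin{aligned}
T_t+Au(y)T_x&=\kappa\Delta T+Mg(T)n,\\
n_t+Au(y)n_x&=\frac{\kappa}{\Le}\Delta n-Mg(T)n
\end{aligned}
\end{equation}
for the temperature $T$ and the fuel concentration $n$. We pose it on the
cylinder $\bbR\times(\bbR/h\mathbb Z)$. The number $A$ is the amplitude of
the flow, and the profile $u$ is a non-constant $h$-periodic $C^1$ function
with mean $\bar u$. Measuring time in units of $1/M$ and length in units of
$\sqrt{\kappa/M}$, we take $\kappa=M=1$. The reaction satisfies
\begin{equation}\label{1.2}
\begin{aligned}
&g\in C^1(\bbR)\text{ is non-decreasing, and $g,g'$ are bounded},\\
&g(s)=0\text{ if and only if }s\le\tht_0,\text{ where }\tht_0\in(0,1).
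\end{aligned}
\end{equation}
We let $\gamma\equiv\sup g$ and assume that the Lewis number satisfies
$0<\Le<1/\tht_0$. Initial data are localized perturbations of the cold fresh
mixture. We denote by $\calI_L$ the set of measurable data with
\[
0\le T_0\le L,\qquad 0\le n_0\le1,\qquad (T_0,n_0)=(0,1)\text{ for }|x|>L.
\]

\begin{definition}\label{D.1.1}
The profile $u$ is {\it quenching} if for each $L$ there is $A_0$ such that
$\|T(t)\|_\infty\to0$ as $t\to\infty$ whenever $|A|\ge A_0$ and the data lie
in $\calI_L$. It is {\it promptly quenching} if for each $L$ there are $A_0$
and $t_0$ such that all these solutions satisfy
$\|T(t_0)\|_\infty\le\tht_0$.
\end{definition}

The first notion goes back to Constantin, Kiselev, and Ryzhik \cite{CKR}. The
second implies the first, and requires the reaction to stop within a time
independent of $A$. A {\it plateau} of $u$ is a maximal open interval on
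which $u$ is constant. We call it {\it resonant} if this constant is
$\bar u$. A plateau at the maximum or minimum of $u$, as in a plug flow, is
never resonant.

If $\Le=1$ and $T_0+n_0=1$, then $n=1-T$ and \eqref{1.1} becomes a scalar
equation. For this equation it was shown in \cite{CKR} that profiles
satisfying a H\"ormander condition are quenching, and that a long enough
plateau prevents quenching. Kiselev and Zlato\v s \cite[Theorem 3.1]{KZ}
proved that there is a sharp threshold: $u$ is quenching if its longest
plateau is shorter than a certain critical length, and is not if that plateau
is longer. Later work on the scalar equation treated reactions without an
ignition cutoff \cite{Z1}, cellular flows \cite{FKR}, and flows which quench
every reaction \cite{CKRZ,Z2}.

Much less is known for $\Le\neq1$. It is observed in \cite{CKR,KZ} that the
bound $n\le1$ transfers sufficient conditions for quenching to the system.
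This discards the consumption of fuel, so the resulting conditions do not
involve $\Le$. The proofs of non-quenching in these papers rest on the
comparison principle, and we are not aware of a counterpart for the system.
Numerical work on the related problem of a channel with cold walls shows a
strong dependence of the quenching distance on $\Le$ \cite{KDDKR}.

Our purpose is to find the sharp threshold for \eqref{1.1}. Let
\[
f(s)\equiv g(s)(1-\Le\,s),\qquad F(s)\equiv\int_0^sf(\sigma)\,d\sigma,
\]
and define
\begin{equation}\label{1.3}
\lambda(s)\equiv\frac{2\sqrt2}{F(s)}\int_0^s\sqrt{F(s)-F(\sigma)}\,d\sigma,
\qquad \ell\equiv\min_{\tht_0<s<1/\Le}\lambda(s).
\end{equation}
The answer is simplest when
\begin{equation}\label{1.4}
sg'(s)/g(s)\text{ is non-increasing for }s>\tht_0,
\end{equation}
which is the case for $g(s)=e^{-b/(s-\tht_0)}$, $b>0$. Our main result,
Theorem \ref{T.3.1}, then gives the following (see Corollary \ref{C.3.2}).
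\begin{quote}
{\it A profile is promptly quenching if and only if it has no plateau longer
than $\ell$. A profile without resonant plateaux is quenching if and only if
it has no plateau longer than $\ell$.}
\end{quote}
This holds for all $\Le$ close to $1$ or to $0$, with the closeness depending
only on $g$. It holds for all $\Le\in(0,1]$ if
\begin{equation}\label{1.5}
\gamma\le4\pi^2\int_0^1g(s)(1-s)\,ds.
\end{equation}
The example above satisfies \eqref{1.5} when $\tht_0\le\frac34$ and $b$ is
small. Without \eqref{1.4} the same is true once a null set of plateau
lengths is excluded. The length $\ell$ is strictly increasing in $\Le$. Thus
a flow can quench all flames at $\Le=1$ and fail to do so for a more mobile
fuel.

The two halves of the result need different substitutes for the comparison
principle. As $A\to\infty$, each plateau behaves like a channel whose walls
are held at $(T,n)=(0,1)$. Extinction in this channel follows from a Lyapunov
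functional. To prove survival we start from a localized steady flame in the
channel, a {\it flame ball}. We show that it persists at finite $A$ as a
slowly drifting flame, and that it attracts suitable compactly supported
data. This half works for every $\Le\le1$, without \eqref{1.5}.

One would like to have the criterion for all $\Le$ and all profiles, and we
fall short of this in two respects. Our Lyapunov functional requires the
condition $\ell<\Lambda$, with $\Lambda$ from \eqref{3.1}, and we do not know
whether this can be dropped. Also, if all plateaux longer than $\ell$ are
resonant, we show that the extinction time tends to infinity with $A$, but
not that it is infinite. In that case the flow does not carry the burnt gas
away. The gas spreads by Taylor dispersion, whose effective Lewis number is
$1/\Le$ (see \cite{DR}), and it is not clear that the threshold stays the
same. We also point out that our surviving solutions come from special data,
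while for $\Le=1$ all large data survive.

Section \ref{S.2} contains two estimates for the linear equation. In Section
\ref{S.3} we state the main theorem and prove its extinction part. Section
\ref{S.4} is devoted to flame balls and survival.

\section{Brownian Estimates}\label{S.2}

Let $D\equiv1/\Le$, $d\in\{1,D\}$, and $|c|\le1$. With $W,\tilde W$
independent standard Brownian motions, put
\[
Y_t=y+\sqrt{2d}\,W_t,\qquad
X_t=x+ct+\sqrt{2d}\,\tilde W_t-A\int_0^tu(Y_s)\,ds.
\]
Then $P_t\varphi(x,y)\equiv\bbE\,\varphi(X_t,Y_t)$ is the semigroup generated
by $d\Delta-(Au-c)\partial_x$. The parameter $c$ is the speed of the frame of
reference, and is zero until Section \ref{S.4}. Let $Q_t\varphi$ be the same
expectation, restricted to the event that $Y$ stays in one plateau during
$[0,t]$. Over each plateau, $Q_t$ is the Dirichlet heat semigroup followed by
a translation in $x$. Elsewhere $Q_t\varphi=0$.

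\begin{lemma}\label{L.2.1}
We have $\|(P_t-Q_t)\varphi\|_\infty\to0$ as $|A|\to\infty$, uniformly for
$|c|\le1$, $t$ in compact subsets of $(0,\infty)$, and $\varphi$ in bounded
subsets of $L^1\cap L^\infty$.
\end{lemma}

{\it Remark.} For $\varphi$ supported in a fixed bounded set this is
essentially \cite[Lemma 2.2]{KZ}. We need it for the reaction term, whose
support we do not control. The argument is in the spirit of Bouleau and
Hirsch \cite{BH}.

\begin{proof}
Let $|A_k|\to\infty$, $t_k\to t>0$, $y_k\to y$, $x_k\in\bbR$, and let
$0\le\varphi_k\le1$ be bounded in $L^1$. Put
\[
Y^k_s=y_k+\sqrt{2dt_k}\,W_s,\quad I_k=t_k\int_0^1u(Y^k_s)\,ds,\quad
\zeta_k=\varphi_k(x_k-A_kI_k,Y_1^k),
\]
and let $Y^\infty$ be the limit of $Y^k$. Let $\calS_k$ be the event that
$Y^k$ stays in one plateau during $[0,1]$. After conditioning on $\tilde W$
and rescaling time, we must show that $\bbE[\zeta_k;\calS_k^c]\to0$. We may
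assume that $\zeta_k$ has a weak-$*$ limit $\zeta$ in $L^\infty(\bbP)$.

The random variables $H_k\equiv\int_0^{I_k}\varphi_k(x_k-A_ka,Y_1^k)\,da$ are
uniformly bounded. Since $Y^k_1$ has a bounded density modulo $h$, we also
have $\bbE|H_k|\le C\|\varphi_k\|_1/|A_k|$. Hence $H_k\to0$ in $L^2(\bbP)$.

Take $b\in C^1[0,1]$ with $b(0)=b(1)=0$, and let $\partial_b$ be the
derivative along $W+\eps b$. This variation does not change $Y_1^k$, so
$\partial_bH_k=\zeta_k\partial_bI_k$. If $G$ is a smooth cylindrical
functional, bounded along with its gradient, Gaussian integration by parts
gives
\[
\bbE[G\zeta_k\partial_bI_k]
=\bbE\Big[H_k\Big(G\int_0^1b'\,dW-\partial_bG\Big)\Big]\to0.
\]
Moreover, $\partial_bI_k\to t\sqrt{2dt}\int_0^1u'(Y^\infty_s)b(s)\,ds$
boundedly. Thus $\zeta\int_0^1u'(Y^\infty_s)b(s)\,ds=0$ almost surely.
Letting $b$ run through a countable dense set, we find that $\zeta=0$ almost
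surely outside the event $\{u'(Y_s^\infty)=0\text{ for all }s\in[0,1]\}$.

This event equals $\calS_\infty$ up to a null set, because there are
countably many plateaux and the extrema of $Y^\infty$ have no atoms. Since
plateaux are open, $\bbP(\calS_\infty\setminus\calS_k)\to0$. Therefore
\[
\bbE[\zeta_k;\calS_k^c]\le\bbE[\zeta_k;\calS_\infty^c]
+\bbP(\calS_\infty\setminus\calS_k)\to0.\qedhere
\]
\end{proof}

Non-resonance enters the paper only through the next lemma.

\begin{lemma}\label{L.2.2}
Let $\bar u\ne0$ and $B_r\equiv[-r,r]\times[0,l]$. There are $C,\eta_0>0$,
independent of $r$, such that for all large $|A|$ (depending on $r$) and all
$|c|\le1$,
\[
P_t\chi_{B_r}\le Ce^{-\eta_0t}\quad\text{on }B_r,\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Let $z$ be periodic with $z''=(u-\bar u)/d$. By It\^o's formula,
\[
\int_0^tu(Y_s)\,ds-\bar ut=z(Y_t)-z(y)-\sqrt{2d}\int_0^tz'(Y_s)\,dW_s.
\]
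The martingale has quadratic variation at most $Ct$. By the exponential
martingale inequality, outside an event of probability at most
$Ce^{-\eta_0t}$ we have $|\int_0^tu(Y_s)ds|\ge|\bar u|t/2$ and
$\sqrt{2d}\,|\tilde W_t|\le t$. Then $|X_t-x|\ge(|A\bar u|/2-2)t$, which
exceeds $2r$ if $t\ge1$ and $|A|$ is large.
\end{proof}

\section{The Critical Plateau Length}\label{S.3}

We call a length {\it regular} if it is not a critical value of the function
$\lambda$ from \eqref{1.3}. By Lemma \ref{L.3.4} below, almost every length
is regular, and under \eqref{1.4} every length other than $\ell$ is. Define
$\Lambda\in(0,\infty]$ by $\Lambda\equiv\infty$ for $\Le=1$ and
\begin{equation}\label{3.1}
\Lambda^2\equiv\frac{8\pi^2}{\gamma\,\Le(1-\Le)}\ \text{ for }\Le<1,\qquad
\Lambda^2\equiv\frac{\pi^2}{\gamma\,\Le(\Le-1)}\ \text{ for }\Le>1.
\end{equation}

\begin{theorem}\label{T.3.1}
Assume \eqref{1.2} and $0<\Le<1/\tht_0$. There is $\eps_0>0$, depending only
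on $g$, such that the following hold.
\begin{enumerate}
\item[(i)] If all plateaux of $u$ are shorter than $\min\{\ell,\Lambda\}$,
then $u$ is promptly quenching. If \eqref{1.4} holds and $\ell<\Lambda$,
plateaux of length $\ell$ can be allowed as well.
\item[(ii)] If $u$ has a plateau of regular length $l>\ell$, then $u$ is not
promptly quenching.
\item[(iii)] If this plateau is non-resonant and $\Le\le1+\eps_0$, then $u$
is not quenching. In fact, there is $L$ such that for every large $|A|$ some
datum in $\calI_L$ yields $\|T(t)\|_\infty>\tht_0$ for all $t$. For
$\Le>1+\eps_0$ the same is true if $l<\Lambda$, or if $l$ is large enough in
terms of $g$ and $\Le$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C.3.2}
Assume also \eqref{1.4}, $\Le\le1+\eps_0$, and $\ell<\Lambda$. Then $u$ is
promptly quenching if and only if it has no plateau longer than $\ell$. If
$u$ has no resonant plateau longer than $\ell$, this is also equivalent to
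$u$ being quenching. The condition $\ell<\Lambda$ holds for all $\Le$ close
to $0$ or to $1$, and under \eqref{1.5} it holds for all $\Le\le1$.
\end{corollary}

From now on we write $m\equiv1-n$, $U\equiv(T,m)$, and
$R(U)\equiv g(T)(1-m)$. The maximum principle gives $T\ge0$ and $0\le m\le1$.
Let $\bP_t$ and $\bQ_t$ act on pairs, with $d=1$ in the first component and
$d=D$ in the second. A scalar $\omega$ is identified with the pair
$(\omega,\omega)$. Then \eqref{1.1} reads
\begin{equation}\label{3.2}
U(t)=\bP_tU_0+\int_0^t\bP_{t-s}R(U(s))\,ds.
\end{equation}
Since $0\le R(U)\le CT$, we have $\|T(t)\|_1\le e^{Ct}\|T_0\|_1$. If
$\|T(t_0)\|_\infty\le\tht_0$, then $T(t_0+t)=P_tT(t_0)$. Conditioning on $W$
shows that this is at most $Ct^{-1/2}\|T(t_0)\|_1$ for $t\ge1$. So promptly
quenching profiles are quenching.

Let $U^*$ solve \eqref{3.2} with $\bQ$ in place of $\bP$. It vanishes off the
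plateaux. Over a plateau of length $l$, in the frame moving with the plateau,
it solves the channel problem
\begin{equation}\label{3.3}
T_t=\Delta T+R(U),\quad m_t=D\Delta m+R(U)\quad\text{in }
\Sigma\equiv\bbR\times(0,l),\qquad U|_{\partial\Sigma}=0.
\end{equation}

\begin{lemma}\label{L.3.3}
For any $L$ and $t>0$ we have $\|U(t)-U^*(t)\|_\infty\to0$ as $|A|\to\infty$,
uniformly for data in $\calI_L$.
\end{lemma}

\begin{proof}
As $R$ is Lipschitz on $\bbR\times[0,1]$, the quantity
$e(t)=\|U(t)-U^*(t)\|_\infty$ satisfies
\[
e(t)\le\|(\bP_t-\bQ_t)U_0\|_\infty
+\int_0^t\|(\bP_{t-s}-\bQ_{t-s})R(U(s))\|_\infty ds+C\int_0^te(s)\,ds.
\]
The first two terms are bounded on bounded time intervals, uniformly in $A$.
By Lemma \ref{L.2.1} they tend to zero for each $t>0$. Gronwall's inequality
and dominated convergence finish the proof.
\end{proof}

A bounded steady state of \eqref{3.3} has the form $(\phi,\Le\,\phi)$, where
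\begin{equation}\label{3.4}
\Delta\phi+f(\phi)=0\ \text{ in }\Sigma,\qquad\phi|_{\partial\Sigma}=0.
\end{equation}
We use the energies
\[
V(\psi)\equiv\int_0^l\Big(\frac{\psi'^2}2-F(\psi)\Big)dy,\qquad
E(\phi)\equiv\int_\bbR\Big(\frac12\int_0^l\phi_x^2\,dy
+V(\phi(x,\cdot))\Big)dx,
\]
with $\psi\in H_0^1(0,l)$. The role of the sign of $V$ is familiar from the
theory of scalar fronts in cylinders \cite{Vega,MN}.

\begin{lemma}\label{L.3.4}
The function $\lambda$ is $C^1$ on $(\tht_0,D)$ and attains its minimum. In
particular, almost every length is regular.
\begin{enumerate}
\item[(i)] A length $l$ is a critical value of $\lambda$ if and only if
$\psi''+f(\psi)=0$ has a positive solution in $H^1_0(0,l)$ with $V(\psi)=0$.
\item[(ii)] If $l\le\ell$, then
$V(\psi)\ge\frac12(1-l^2/\ell^2)\|\psi'\|_2^2$ for all $\psi$.
\item[(iii)] If $l>\ell$, then on some closed rectangle inside $\Sigma$ the
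equation $\Delta\phi+f(\phi)=0$ has a Dirichlet solution $\underline\phi$
with $0<\underline\phi<D$ in the interior. No positive supersolution of
\eqref{3.4} which tends to zero as $x\to\infty$ lies above $\underline\phi$.
\item[(iv)] If \eqref{1.4} holds, then $\ell$ is the only critical value of
$\lambda$. For $l=\ell$, the functional $V$ has exactly one non-trivial zero
$\psi_*$. It is the maximal Dirichlet solution of $\psi''+f(\psi)=0$, and the
Dirichlet operator $-\partial_y^2-f'(\psi_*)$ is strictly positive.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive Dirichlet solution $\psi_s$ of $\psi''+f(\psi)=0$ is determined by
its maximum $s\in(\tht_0,D)$. Since $\frac12\psi_s'^2+F(\psi_s)=F(s)$, it
lives on an interval of length
\[
\tau(s)=\sqrt2\int_0^s(F(s)-F(\sigma))^{-1/2}d\sigma.
\]
The function $\tau$ is $C^1$ by smooth dependence on initial conditions. We
have $\int\psi_s'^2=F(s)\lambda(s)$ and $(F\lambda)'=f\tau$, so
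\begin{equation}\label{3.5}
V(\psi_s)=F(s)(\lambda(s)-\tau(s)),\qquad\lambda'=\frac fF(\tau-\lambda).
\end{equation}
This gives (i). As $s\downarrow\tht_0$ we have $\lambda\to\infty$. As
$s\uparrow D$ we have $\tau\to\infty$ with $\lambda$ bounded, so $\lambda'>0$
there. Hence $\lambda$ attains its minimum at some $s_*$, and
$\tau(s_*)=\ell$. The critical values form a null set by Sard's theorem.

(ii) Truncating $\psi$ at height $D$ does not increase $V$, and
$V(\psi)\ge0$ if $\psi\le\tht_0$. If $s=\max\psi\in(\tht_0,D]$, then
\[
V(\psi)\ge\int_0^l|\psi'|\sqrt{2(F(s)-F(\psi))}\,dy-lF(s)
\ge F(s)(\lambda(s)-l).
\]
So $V\ge0$ for $l=\ell$. Stretching $(0,l)$ to $(0,\ell)$ gives (ii).

(iii) Inserting a flat piece at the top of $\psi_{s_*}$ gives a function with
$V<0$ on an interval of length $l'\in(\ell,l)$. Hence the energy has a
negative minimum over $H^1_0$ of a long rectangle of width $l'$. Let
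$\underline\phi$ be a minimizer. If a positive supersolution lies above
$\underline\phi$, we can slide $\underline\phi$ to the right, as in
\cite{CKR}. The strong maximum principle prevents the two from touching, so
the supersolution cannot tend to zero.

(iv) By \eqref{1.4}, $sf'/f$ is strictly decreasing on $(\tht_0,D)$. So is
$p\equiv sf/F$, because $1/p(s)=\int_0^1f(\rho s)/f(s)\,d\rho$. For
$\rho\in(0,1)$ put $q=F(\rho s)/F(s)$. Then
$s\partial_s\log q=p(\rho s)-p(s)>0$ wherever $q>0$. We have
\[
\lambda(s)-\tau(s)=s\sqrt{\frac2{F(s)}}\int_0^1\frac{1-2q}{\sqrt{1-q}}\,d\rho,
\]
and the integrand has a negative derivative in $q$. By Fatou's lemma the
integral has a negative derivative in $s$. Thus $s_*$ is the only critical
point of $\lambda$, and $\tau'(s_*)>0$.

Let $l=\ell$. Zeros of $V$ are minimizers, so by \eqref{3.5} they are $0$ and
$\psi_*\equiv\psi_{s_*}$. For $s>s_*$ we have $\tau(s)>\lambda(s)>\ell$, so
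the maximal solution is $\psi_*$. The operator $-\partial_y^2-f'(\psi_*)$ is
non-negative by minimality. A function in its kernel would be even about the
midpoint, hence a multiple of $\partial_s\psi_s|_{s=s_*}$ (with all $\psi_s$
centered there). The latter does not vanish at the endpoints because
$\tau'(s_*)\ne0$.
\end{proof}

For a bounded solution of \eqref{3.4}, differentiation shows that
$\frac12\int\phi_x^2dy-V(\phi(x,\cdot))$ does not depend on $x$. If
$\phi\le\tht_0$ for all large $x$, then $\phi$ is harmonic there and decays
exponentially. In that case
\begin{equation}\label{3.6}
\frac12\int_0^l\phi_x^2\,dy=V(\phi(x,\cdot))\qquad\text{for all }x.
\end{equation}

A {\it flame ball} is a positive solution of \eqref{3.4} which tends to zero
as $|x|\to\infty$. By the maximum principle, $\tht_0<\max\phi<D$. Since
$f(\phi)$ has compact support, the method of moving planes \cite{BN1,Li}
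applies. It shows that after a translation $\phi$ is even in $x$ and in
$y-\frac l2$, and strictly decreasing in $|x|$ and in $|y-\frac l2|$.

There are no flame balls if $l\le\ell$. Indeed, by \eqref{3.6} and Lemma
\ref{L.3.4}(ii), $\phi(0,\cdot)$ would minimize $V$. It would then solve
$\psi''+f(\psi)=0$, giving $\phi_{xx}(0,\cdot)=0$. This contradicts Hopf's
lemma for $\phi_x$ on $\{x>0\}$. The next proposition converts this fact into
extinction.

\begin{proposition}\label{P.3.5}
Let $l<\Lambda$. Assume that $l<\ell$, or that $l=\ell$ and \eqref{1.4}
holds. For each $L$ there is $t_0$ such that all solutions of \eqref{3.3}
with data in $\calI_L$ satisfy $T\le\tht_0/2$ for $t\ge t_0$.
\end{proposition}

\begin{proof}
{\it Step 1: a Lyapunov functional.} We have $T\le L+\gamma l^2/8$, so $U(t)$
is bounded in $C^{2,\alpha}(\bar\Sigma)$ for $t\ge1$. It also decays rapidly
in $x$, locally uniformly in $t$. With $Z\equiv\Le\,T-m$, the system becomes
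\begin{equation}\label{3.7}
T_t=\Delta T+f(T)+g(T)Z,\qquad Z_t=D\Delta Z-(1-\Le)T_t.
\end{equation}
This resembles a phase field system \cite{Cag}, which suggests the functional
\[
\calE(t)\equiv E(T)+\frac\mu2\|Z\|_2^2,\qquad\mu>0.
\]
By Lemma \ref{L.3.4}(ii), $\calE\ge0$. Poincar\'e's inequality gives
\[
\calE'\le-\int_\Sigma\Big(T_t^2-\big[g(T)-\mu(1-\Le)\big]ZT_t
+\frac{\mu\pi^2}{\Le\,l^2}Z^2\Big).
\]
The quadratic form is uniformly positive if
\[
\max_{0\le a\le\gamma}\,[a-\mu(1-\Le)]^2<\frac{4\mu\pi^2}{\Le\,l^2}.
\]
For $\Le=1$ this holds when $\mu$ is large. For $\Le<1$ we take
$\mu(1-\Le)=\gamma/2$, and for $\Le>1$ we take $\mu(\Le-1)=\gamma$. In both
cases the condition becomes $l<\Lambda$. So for some $c_0>0$,
\begin{equation}\label{3.8}
\calE'\le-c_0\calD,\qquad\calD(t)\equiv\|T_t\|_2^2+\|Z\|_2^2.
\end{equation}
In particular, there are $t_k\to\infty$ with $\calD(t_k)\to0$. For any such
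sequence, any $x$-translates of $T(t_k)$ have a subsequence converging in
$C^2_{\rm loc}$ to a bounded solution $\phi\ge0$ of \eqref{3.4}. By Fatou's
lemma, $E(\phi)<\infty$.

{\it Step 2: extinction.} Suppose that $\|T(t)\|_\infty>\tht_0$ for all $t$.
We claim that
\begin{equation}\label{3.9}
\sup_{t\ge1}\|T(t)\|_2<\infty.
\end{equation}
For $l<\ell$ this follows from \eqref{3.8} and Lemma \ref{L.3.4}(ii). The
case $l=\ell$ is treated in Step 3. Given \eqref{3.9}, centering $T(t_k)$ at
a maximum point produces a non-zero limit $\phi\in L^2$. This is a flame
ball, which is impossible.

Hence each solution reaches $T\le\tht_0$, and then tends to zero uniformly.
The set $\calI_L$ is weak-$*$ compact. For $t>0$ the map $U_0\mapsto U(t)$ is
continuous from it to $L^\infty$, since this is true for the heat semigroup
and Gronwall's inequality applies. So the sets
$\{U_0:\|T(t)\|_\infty<\tht_0/2\}$ are open. They increase with $t$ and cover
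$\calI_L$, which gives $t_0$.

{\it Step 3: proof of \eqref{3.9} for $l=\ell$.} We first classify the limits
$\phi$ from Step 1. The solution of $\psi_t=\psi_{yy}+f(\psi)$ starting from
a large constant decreases to $\psi_*$, so $\phi\le\psi_*$. As
$E(\phi)<\infty$, at each end of $\Sigma$ the function $\phi$ tends to $0$ or
to $\psi_*$. If both limits are $0$, then $\phi=0$. Centering $T(t_k)$ at a
rightmost point where $T=\tht_0$ therefore gives a solution $\Phi$ with
$\Phi(-\infty,\cdot)=\psi_*$ and $\Phi(+\infty,\cdot)=0$.

Now let $\phi(-\infty,\cdot)=\psi_*$, and consider
$\phi-\Phi(\cdot+a,\cdot)$. Where this is negative and $|x|$ is large (or $x$
is arbitrary, if $a$ is large), both functions are close to the same one of
the strictly stable states $0$, $\psi_*$. So the maximum principle holds
there, and the sliding method \cite{BN1,BN2,Vega} applies. The difference is
non-negative for large $a$, and remains so as $a$ decreases until it vanishes
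identically. Hence $\phi$ is $\psi_*$ or a translate of $\Phi$, and the
choice $\phi=\Phi$ gives $\Phi_x<0$. The only possible limits are thus $0$,
$\psi_*$, and $\Phi(\pm x+a,y)$. We normalize $\Phi$ by
$\int\Phi(0,y)dy=\frac12\int\psi_*$.

Let $\calE_\infty=\lim_{t\to\infty}\calE(t)$. We next show that
\begin{equation}\label{3.10}
\calE(t)-\calE_\infty\le C\calD(t)\qquad\text{for large }t.
\end{equation}
Inequalities of this type appear in the study of slowly moving layers
\cite{OR}. If \eqref{3.10} fails, there are $t_k\to\infty$ with
$\calE(t_k)-\calE_\infty>k\calD(t_k)$, so $\calD(t_k)\to0$. Let $T_k=T(t_k)$,
and let $a_1<\dots<a_N$ be the points $x$ at which
$\int T_k(x,y)dy=\frac12\int\psi_*$. By the classification, $T_k$ is
$C^2$-close to $\Phi_j\equiv\Phi(\pm(x-a_j),y)$ on increasingly long
intervals around $a_j$. The gaps between the $a_j$ tend to infinity and the
signs alternate. Since $V\ge0$, the number $N$ is bounded. We may assume it
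is constant, and then
\[
\calE_\infty\ge NE(\Phi).
\]

Let $v_k$ equal $\Phi_j$ where $a_j$ is the nearest of these points. Then
$v_k\in H^1_0(\Sigma)$ and $E(v_k)\le NE(\Phi)$. Far from all $a_j$ the only
possible limits of $T_k$ are $0$ and $\psi_*$, and the sign of
$\int T_kdy-\frac12\int\psi_*$ tells which. So $w_k\equiv T_k-v_k$ tends to
zero uniformly. Also $\int w_k(a_j,y)dy=0$ for each $j$.

The Dirichlet operator $-\Delta-f'(\Phi)$ has the positive null function
$-\Phi_x$, and its essential spectrum is positive by Lemma \ref{L.3.4}(iv).
Its quadratic form is therefore coercive in $H^1_0$ modulo $\Phi_x$. As
$\int\Phi_x(0,y)dy\ne0$, it is coercive on $\{w:\int w(0,y)dy=0\}$. Apply
this to $\chi_jw_k$, where $\sum\chi_j(x)^2=1$ is a partition of unity that
varies only on the middle thirds of the gaps and has
$\|\chi_j'\|_\infty\to0$. Summing over $j$ gives, for large $k$,
\[
\int_\Sigma\big(|\nabla w_k|^2-f'(v_k)w_k^2\big)\ge c_1\|w_k\|_2^2
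\]
with $c_1>0$. Since $\|w_k\|_\infty\to0$, Taylor's formula yields
\[
E(v_k)\ge E(T_k)-\|\Delta T_k+f(T_k)\|_2\|w_k\|_2+\frac{c_1}4\|w_k\|_2^2
\ge E(T_k)-C\calD(t_k),
\]
where we used \eqref{3.7}. Thus
$\calE(t_k)\le NE(\Phi)+C\calD(t_k)\le\calE_\infty+C\calD(t_k)$, a
contradiction.

By \eqref{3.8} and \eqref{3.10}, $\calE-\calE_\infty$ decays exponentially.
Since $\int_t^{t+1}\|T_t\|_2\le C(\calE(t)-\calE_\infty)^{1/2}$, we obtain
\eqref{3.9}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.3.1}(i)]
In \eqref{3.3} we have $T_t\le\Delta T+CT$. So there is $l_0>0$ such that
$T^*\le CLe^{-t}$ over all plateaux shorter than $l_0$. There are finitely
many other plateaux, and Proposition \ref{P.3.5} applies to each. Hence
$T^*(t_0)\le\tht_0/2$ for some $t_0$ independent of $A$ and of the datum in
$\calI_L$. Lemma \ref{L.3.3} gives $T(t_0)\le\tht_0$ for large $|A|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.3.2}]
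The equivalences follow from Theorem \ref{T.3.1} and Lemma \ref{L.3.4}(iv).
Decreasing $\Le$ strictly increases $F(s)$ for $s>\tht_0$, and so makes
$V(\psi_{s_*})$ negative. By Lemma \ref{L.3.4}(ii), $\ell$ is therefore
strictly increasing in $\Le$. In particular it stays bounded as $\Le\to0$ or
$\Le\to1$, while $\Lambda\to\infty$. Letting $s\uparrow1$ in \eqref{1.3} with
$\Le=1$, we get for all $\Le\le1$
\[
\ell^2<8\Big(\int_0^1g(s)(1-s)\,ds\Big)^{-1}.
\]
Under \eqref{1.5} the right side is at most $32\pi^2/\gamma\le\Lambda^2$.
\end{proof}

{\it Remark.} For $\Le=1$, Proposition \ref{P.3.5} and Lemma \ref{L.3.4}(iii)
show that $\ell$ is the critical length of \cite{KZ}.

\section{Flame Balls}\label{S.4}

In this section $(0,l)$ is a plateau of regular length $l>\ell$. Passing to a
moving frame, we assume $u=0$ on it, so that non-resonance means
$\bar u\ne0$. Let $\calG$ be the inverse of the Dirichlet operator $-\Delta$
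on $\Sigma$. Functions on $B_r=[-r,r]\times[0,l]$ are extended by zero. We
use the reaction rate as the unknown, and let
\[
\calK\equiv\{f(\phi):\phi\text{ is a flame ball, even in }x\}.
\]

\begin{lemma}\label{L.4.1}
There is $r$ such that all even flame balls satisfy $\phi\le\tht_0/2$ for
$|x|\ge r$. In the space of continuous functions on $B_r$ that are even in
$x$, the set $\calK$ is a compact isolated set of fixed points of
$\omega\mapsto f(\calG\omega)$, with Leray--Schauder index $-1$. In
particular, $\calK\ne\emptyset$.
\end{lemma}

\begin{proof}
We use a forcing homotopy, as in \cite{FLN}. Let $f_+=\max\{f,0\}$. Take a
smooth non-zero $\beta\ge0$, supported in the interior of $B_1$, even in $x$
and non-increasing in $|x|$. Consider positive even solutions of
\begin{equation}\label{4.1}
-\Delta\phi=f_+(\phi)+\nu\beta,\qquad\phi|_{\partial\Sigma}=0,\qquad
\phi\to0\text{ as }|x|\to\infty.
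\end{equation}
For $\nu=0$ these are the even flame balls. For some large $\nu=\nu_1$ there
are none, by $\phi\ge\nu\calG\beta$ and Lemma \ref{L.3.4}(iii). For
$\nu\in[0,\nu_1]$ they are uniformly bounded, and moving planes show that
they are non-increasing in $|x|$.

Suppose there are solutions $\phi_k$ and $x_k\to\infty$ with
$\max_y\phi_k(x_k,y)=\tht_0/2$. A subsequence of $\phi_k(\cdot+x_k,\cdot)$
converges to a solution of $-\Delta\phi=f_+(\phi)$ which is non-increasing in
$x$ and at most $\tht_0/2$ for $x\ge0$. Its limit $\psi$ at $-\infty$ is a
positive Dirichlet solution of $\psi''+f_+(\psi)=0$. Hence $\phi\le\psi<D$,
and $f_+$ can be replaced by $f$. Now \eqref{3.6} gives $V(\psi)=0$. By Lemma
\ref{L.3.4}(i) this contradicts the regularity of $l$. So for some $r\ge1$,
all solutions of \eqref{4.1} with $\nu\in[0,\nu_1]$ are at most $\tht_0/2$
for $|x|\ge r$.

Consider the compact maps $\omega\mapsto f_+(\calG\omega)+\nu\beta$ on the
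open set of even $\omega\in C(B_r)$ with
\[
\|\omega\|_\infty<\gamma+\nu_1\|\beta\|_\infty+1,\qquad
\calG\omega<\tht_0\text{ for }|x|=r.
\]
If $\omega$ is a fixed point in the closure of this set, then
$\calG\omega\le\tht_0$ outside $B_r$. So $\calG\omega$ is zero or solves
\eqref{4.1}, and $\omega$ is not on the boundary. The total index is thus
independent of $\nu$, and it vanishes for $\nu=\nu_1$. For $\nu=0$ the map is
zero near $\omega=0$, so this fixed point has index $1$. The other fixed
points form $\calK$, and near $\calK$ we can replace $f_+$ by $f$.
\end{proof}

At finite $A$ there is no symmetry in $x$, so a flame ball must be allowed to
drift. Flame balls are known to drift spontaneously in related models
\cite{MKJS}. Here the drift is controlled by
\[
J(\phi)\equiv\|\phi_x\|_2^2
+\Le(1-\Le)\int_\Sigma g(\phi)\,\phi_x\,\calG\phi_x .
\]

\begin{lemma}\label{L.4.2}
Every flame ball has $J(\phi)>0$ if $\Le\le1$, or if $l<\Lambda$, or if
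$l\ge l_1$. Here $l_1$ can be chosen uniformly for $\Le$ in compact subsets
of $[1,1/\tht_0)$. Consequently, there is $\eps_0>0$ such that $J(\phi)>0$
for all $l$ when $\Le\le1+\eps_0$.
\end{lemma}

\begin{proof}
Let $\phi$ be even. Then $w\equiv-\calG\phi_x$ is odd, and on $\{x>0\}$ we
have $\phi_x<0$ and $w>0$. So the integral in $J$ is positive, which settles
the case $\Le\le1$. The integral is also at most
$\gamma l^2\pi^{-2}\|\phi_x\|_2^2$, which settles the case $l<\Lambda$.

Next we show that $\max\phi\to\tht_0$ as $l\to\infty$. Otherwise there are
flame balls $\phi_k$, with $l_k\to\infty$ and $\Le_k\to\Le<1/\tht_0$, whose
maxima stay away from $\tht_0$. Centered at $(0,l_k/2)$, they converge along
a subsequence to a bounded superharmonic function on $\bbR^2$. This is a
constant zero of $f$ above $\tht_0$, so it equals $1/\Le$. Fix
$\Le'\in(\Le,1/\tht_0)$. For large $k$, $\phi_k$ is a supersolution of the
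equation with Lewis number $\Le'$ and lies above a corresponding
$\underline\phi$. This contradicts Lemma \ref{L.3.4}(iii).

On $\{x>0\}$ we have $-\Delta(x\phi)=xf(\phi)-2\phi_x\ge-\Delta(2w)$, so
$2w\le x\phi$ there. With $\Gamma(s)\equiv\int_0^s\sigma g(\sigma)d\sigma$,
\[
\int_\Sigma g(\phi)\phi_x\calG\phi_x
\le-\int_{\{x>0\}}x\,\partial_x\Gamma(\phi)=\frac12\int_\Sigma\Gamma(\phi).
\]
Integrating \eqref{3.6} and using $\int|\nabla\phi|^2=\int\phi f(\phi)$ gives
\[
2\|\phi_x\|_2^2=\int_\Sigma\big(\phi f(\phi)-2F(\phi)\big).
\]
As $g$ is non-decreasing, $\Gamma(s)$ and $F(s)$ are $o(sf(s))$ when
$s\downarrow\tht_0$. Hence $J(\phi)=(1+o(1))\|\phi_x\|_2^2$ as $l\to\infty$.
The last claim holds because $\Lambda\to\infty$ as $\Le\downarrow1$.
\end{proof}

Fix $B\equiv B_r$ with $r$ from Lemma \ref{L.4.1}, and assume $\bar u\ne0$.
In the frame with speed $c$, let
\[
\bG_{A,c}\equiv\int_0^\infty\bP_t\,dt,\qquad
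\bG_{\infty,c}\equiv\int_0^\infty\bQ_t\,dt.
\]
Let $\eta<\eta_0$ and $B'=B_{r'}$ with $r'\ge r$. Lemmas \ref{L.2.1} and
\ref{L.2.2} and dominated convergence give
\begin{equation}\label{4.2}
\sup_{|c|\le1}\int_0^\infty e^{\eta t}
\|\bP_t-\bQ_t\|_{L^\infty(B')\to L^\infty(B')}\,dt\to0
\qquad\text{as }|A|\to\infty.
\end{equation}
For $\omega\in C(B)$ and large $|A|$, the pair $\bG_{A,c}\omega$ is a steady
solution of the linear equations with source $\omega$. By the strong Markov
property, the absolute value of each component outside $B'$ is bounded by its
maximum on $\partial B'$.

\begin{proposition}\label{P.4.3}
Let $\bar u\ne0$, and assume that $J(\phi)>0$ for all flame balls. For all
large $|A|$ there are $\omega_A\in C(B)$ and $c_A$ such that
\begin{equation}\label{4.3}
\omega_A=R(\bG_{A,c_A}\omega_A)\quad\text{on }B,
\end{equation}
and ${\rm dist}(\omega_A,\calK)+|c_A|\to0$ as $|A|\to\infty$.
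\end{proposition}

\begin{proof}
For large $|A|$ and for $A=\infty$, consider the map
\[
\Psi_A(\omega,c)\equiv\Big(R(\bG_{A,c}\omega)\big|_B,\ c-\int_Bx\omega\Big)
\]
from $C(B)\times(-1,1)$ to $C(B)\times\bbR$. It is continuous, and compact by
elliptic regularity. By \eqref{4.2}, $\Psi_A\to\Psi_\infty$ uniformly on
bounded sets.

We claim that $\calK\times\{0\}$ is an isolated set of fixed points of
$\Psi_\infty$. Let $(\omega,c)$ be a nearby fixed point and
$(T,m)=\bG_{\infty,c}\omega$. Then $T<\tht_0$ on $\partial B$, hence outside
$B$. So $(T,m)$ is a traveling solution of \eqref{3.3} with speed $c$,
decaying exponentially in $x$. If $c=0$, then $T$ is a flame ball, and
$\int x\omega=0$ forces it to be even. If $c\ne0$, then \eqref{3.7} gives
\[
-cT_x=\Delta T+f(T)+g(T)Z,\qquad
Z=c(1-\Le)(-D\Delta-c\partial_x)^{-1}T_x.
\]
Multiplying the first equation by $T_x$, integrating, and dividing by $c$, we
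obtain
\[
\|T_x\|_2^2+(1-\Le)\int_\Sigma g(T)\,T_x\,(-D\Delta-c\partial_x)^{-1}T_x=0.
\]
If such fixed points converged to $(f(\phi),0)$, then $T$ would converge to
$\phi$ in $H^1\cap L^\infty$, and we would get $J(\phi)=0$. This proves the
claim.

The map $\Psi_\infty$ commutes with the linear involution
$(\omega(x,y),c)\mapsto(\omega(-x,y),-c)$. We use the following form of
Borsuk's theorem \cite{Nus,IV}. If a compact map commutes with a linear
involution and has no fixed points on the boundary of a bounded invariant
open set, then its index there is congruent modulo $2$ to the index of its
restriction to the fixed subspace of the involution. In our case the
restriction is the map from Lemma \ref{L.4.1}. So $\Psi_\infty$ has odd index
on every small neighborhood of $\calK\times\{0\}$. For large $|A|$ the map
$\Psi_A$ has the same index on this neighborhood, and hence a fixed point in
it.
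\end{proof}

The flames \eqref{4.3} leave an infinite wake, so they are not admissible
initial data. We reach them from $\calI_L$ by a Lyapunov--Perron argument
(see \cite{Hen}), with estimates uniform in $A$.

\begin{proposition}\label{P.4.4}
Let $\phi$ be an even flame ball and $U_\infty\equiv(\phi,\Le\,\phi)$.
\begin{enumerate}
\item[(i)] For some $L$, there is a solution of \eqref{3.3} with datum in
$\calI_L$ which converges to $U_\infty$ uniformly on $B$ as $t\to\infty$.
\item[(ii)] Let $\bar u\ne0$ and $|A_k|\to\infty$, and let
$(\omega_k,c_k)\to(f(\phi),0)$ solve \eqref{4.3} with $A=A_k$. There is $L$
such that for each large $k$, some solution of \eqref{1.1} with $A=A_k$ and
datum in $\calI_L$ converges to $U_k\equiv\bG_{A_k,c_k}\omega_k$ uniformly on
$B$, in the frame with speed $c_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (ii). The same argument gives (i) if $\bP$, $U_k$, $\omega_k$, $c_k$
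are replaced by $\bQ$, $U_\infty$, $f(\phi)$, $0$. We may assume that
$\eta_0\le\min\{1,D\}\pi^2/l^2$. Then $\bQ_t1\le Ce^{-\eta_0t}$ on $\Sigma$,
and this replaces Lemma \ref{L.2.2} in case (i).

{\it Step 1: the linearized problem.} On $L^2(\Sigma)^2$, with Dirichlet
conditions, consider the sectorial operator
\[
\mathcal L\xi\equiv(\Delta\xi_1,D\Delta\xi_2)+\nabla R(U_\infty)\cdot\xi .
\]
Since $\nabla R(U_\infty)$ is supported in $B$, the last term is relatively
compact. So the spectrum in $\{{\rm Re}\,z\ge-\eta_0/2\}$ consists of
finitely many eigenvalues of finite multiplicity. Choose
$\eta\in(0,\eta_0/2)$ so that none has real part $-\eta$. Let $\Pi$ be the
spectral projection for $\{{\rm Re}\,z>-\eta\}$. By density, there is a
finite-dimensional space $\calW\subset C_c^\infty(\Sigma)^2$ which $\Pi$ maps
bijectively onto the range of $\Pi$.

Let $\calY$ be the space of scalar or vector measurable functions on
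$[0,\infty)\times B$ with norm $\|q\|=\sup e^{\eta t}|q|$. For scalar
$q\in\calY$, define $w\in\calW$ by
\[
\Pi w=-\int_0^\infty e^{-s\mathcal L}\Pi q(s)\,ds,
\]
and let $\xi$ solve $\xi_t=\mathcal L\xi+q$ with $\xi(0)=w$. Then
$\Pi\xi(t)=-\int_t^\infty e^{(t-s)\mathcal L}\Pi q(s)ds$, while
$e^{t\mathcal L}(1-\Pi)$ decays at an exponential rate greater than $\eta$.
Hence $\|\xi(t)\|_2\le Ce^{-\eta t}\|q\|$. With
$\zeta\equiv\nabla R(U_\infty)\cdot\xi+q$ and $c=0$ we have
\[
\xi(t)=\bQ_tw+\int_0^t\bQ_{t-s}\zeta(s)\,ds,
\]
so the same bound holds in $L^\infty$ by parabolic smoothing. Thus $w$,
$\zeta$, and $\calM_\infty q\equiv\xi|_B$ are bounded linear functions of
$q$.

With $\bP$ corresponding to $(A_k,c_k)$, put
\[
(\calM_kq)(t)\equiv\bP_tw+\int_0^t\bP_{t-s}\zeta(s)\,ds.
\]
Then $\calM_k\to\calM_\infty$ in the operator norm on $\calY$. For the
integral term this follows from \eqref{4.2} and $c_k\to0$. For the first term
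we use Lemma \ref{L.2.2} for large $t$ and Lemma \ref{L.2.1} for intermediate
$t$. For small $t$ we use that the supports of the functions in $\calW$ have
distance at least some $\rho>0$ from $\partial\Sigma$. A path contributing to
$(\bP_t-\bQ_t)w$ must then oscillate by $\rho$ in $y$ within time $t$, which
has small probability uniformly in $k$.

{\it Step 2: removing the wake.} Let $B'=B_{r'}$ contain $B$ and the supports
of the functions in $\calW$, and put $v_k\equiv\chi_{B'}U_\infty-U_k$. By
\eqref{4.2}, $U_k\to U_\infty$ uniformly on $B'$. The bound outside $B'$
noted after \eqref{4.2} then gives
\[
\limsup_{k\to\infty}\|v_k\|_\infty\le\max_{\partial B'}|U_\infty|.
\]
We also have $\bP_tU_k=\int_t^\infty\bP_s\omega_k\,ds$. So by Lemma
\ref{L.2.2}, $|\bP_tv_k|\le Ce^{-\eta_0t}$ on $B$ for large $k$, with $C$
independent of $r'$. Since $\eta<\eta_0/2$, taking the geometric mean with
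$|\bP_tv_k|\le\|v_k\|_\infty$ shows that the norm of $\bP_tv_k$ in $\calY$ is
at most $C\|v_k\|_\infty^{1/2}$. This is as small as we wish if first $r'$
and then $k$ is large.

{\it Step 3: the nonlinear problem.} Consider in $\calY$ the equation
\begin{equation}\label{4.4}
q=R(U_k+\bP_tv_k+\calM_kq)-R(U_k)-\nabla R(U_\infty)\cdot\calM_\infty q.
\end{equation}
Recall that $R$ is $C^1$, $U_k\to U_\infty$ on $B$, and
$\calM_k\to\calM_\infty$. Choose a small $\delta>0$, then a large $r'$, and
then let $k$ be large. The right side of \eqref{4.4} is $\frac12$-Lipschitz
on $\{\|q\|\le\delta\}$, and has norm at most $\delta/2$ at $q=0$. So
\eqref{4.4} has a solution with $\|q\|\le\delta$.

For this $q$, define on the whole cylinder
\[
U(t)\equiv\bP_t(\chi_{B'}U_\infty+w)
+\int_0^t\bP_{t-s}(\omega_k+\zeta(s))\,ds=U_k+\bP_tv_k+\calM_kq.
\]
On $B$ we have $|U-U_k|\le C\delta e^{-\eta t}$, and by \eqref{4.3} and
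\eqref{4.4} the source $\omega_k+\zeta$ equals $R(U)$ there. If $\delta$ is
small, then $T<\tht_0$ on $\partial B$ for all $t$, and outside $B$ for
$t=0$. By the maximum principle $T\le\tht_0$ outside $B$, so $R(U)=0$ there.
Hence $U$ solves the full system in the frame with speed $c_k$.

Finally, $\phi>0$ and $0<\Le\,\phi<1$ on the compact union of the supports of
the functions in $\calW$, and $\|w\|_\infty\le C\delta$. So for small
$\delta$ the datum $\chi_{B'}U_\infty+w$ belongs to $\calI_L$ with
$L=\max\{r',D+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.3.1}(ii),(iii)]
A solution with $\|T(t)\|_\infty\le\tht_0$ at some time keeps this bound
afterwards. Since $\max\phi>\tht_0$, the solutions from Proposition
\ref{P.4.4} satisfy $\|T(t)\|_\infty>\tht_0$ for all $t$.

(ii) A flame ball exists by Lemma \ref{L.4.1}. Take the datum from
Proposition \ref{P.4.4}(i), extended by $U_0=0$ off the plateau. For any
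$t_0$, Lemma \ref{L.3.3} shows that the solution of \eqref{1.1} has
$\|T(t_0)\|_\infty>\tht_0$ for all large $|A|$.

(iii) In each of the listed cases, Lemma \ref{L.4.2} allows us to apply
Proposition \ref{P.4.3}. If the conclusion fails, then for each $k$ there is
$A_k$ with $|A_k|\ge k$ such that every datum in $\calI_k$ leads to
$T\le\tht_0$ at some time. Since $\calK$ is compact, along a subsequence
$(\omega_{A_k},c_{A_k})\to(f(\phi),0)$ for an even flame ball $\phi$. This
contradicts Proposition \ref{P.4.4}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN1} H.~Berestycki and L.~Nirenberg, {\it On the method of moving
planes and the sliding method}, Bol. Soc. Brasil. Mat. {\bf 22} (1991),
1--37.

\bibitem{BN2} H.~Berestycki and L.~Nirenberg, {\it Travelling fronts in
cylinders}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 9} (1992),
497--572.

\bibitem{BH} N.~Bouleau and F.~Hirsch, {\it Dirichlet Forms and Analysis on
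Wiener Space}, de Gruyter, Berlin, 1991.

\bibitem{Cag} G.~Caginalp, {\it An analysis of a phase field model of a free
boundary}, Arch. Rational Mech. Anal. {\bf 92} (1986), 205--245.

\bibitem{CKR} P.~Constantin, A.~Kiselev, and L.~Ryzhik, {\it Quenching of
flames by fluid advection}, Comm. Pure Appl. Math. {\bf 54} (2001),
1320--1342.

\bibitem{CKRZ} P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v s, {\it
Diffusion and mixing in fluid flow}, Ann. of Math. {\bf 168} (2008),
643--674.

\bibitem{DR} J.~Daou and P.~Rajamanickam, {\it Diffusive-thermal
instabilities of a planar premixed flame aligned with a shear flow},
arXiv:2406.19093.

\bibitem{FKR} A.~Fannjiang, A.~Kiselev, and L.~Ryzhik, {\it Quenching of
reaction by cellular flows}, Geom. Funct. Anal. {\bf 16} (2006), 40--69.

\bibitem{FLN} D.~G.~de Figueiredo, P.-L.~Lions, and R.~D.~Nussbaum, {\it A
priori estimates and existence of positive solutions of semilinear elliptic
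equations}, J. Math. Pures Appl. {\bf 61} (1982), 41--63.

\bibitem{Hen} D.~Henry, {\it Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{IV} J.~Ize and A.~Vignoli, {\it Equivariant Degree Theory}, de
Gruyter, Berlin, 2003.

\bibitem{KDDKR} A.~Kelly, R.~Daou, J.~Daou, V.~N.~Kurdyumov, and
P.~Rajamanickam, {\it Premixed flame quenching distance between cold walls:
effects of flow and Lewis number}, arXiv:2503.17754.

\bibitem{KZ} A.~Kiselev and A.~Zlato\v s, {\it Quenching of combustion by
shear flows}, Duke Math. J. {\bf 132} (2006), 49--72; arXiv:math/0405397.

\bibitem{Li} C.~Li, {\it Monotonicity and symmetry of solutions of fully
nonlinear elliptic equations on unbounded domains}, Comm. Partial
Differential Equations {\bf 16} (1991), 585--615.

\bibitem{MKJS} S.~Minaev, L.~Kagan, G.~Joulin, and G.~Sivashinsky, {\it On
self-drifting flame balls}, Combust. Theory Model. {\bf 5} (2001), 609--622.

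\bibitem{MN} C.~B.~Muratov and M.~Novaga, {\it Global exponential convergence
to variational traveling waves in cylinders}, SIAM J. Math. Anal. {\bf 44}
(2012), 293--315.

\bibitem{Nus} R.~D.~Nussbaum, {\it Some generalizations of the Borsuk--Ulam
theorem}, Proc. London Math. Soc. {\bf 35} (1977), 136--158.

\bibitem{OR} F.~Otto and M.~G.~Reznikoff, {\it Slow motion of gradient
flows}, J. Differential Equations {\bf 237} (2007), 372--420.

\bibitem{Vega} J.~M.~Vega, {\it Travelling wavefronts of reaction-diffusion
equations in cylindrical domains}, Comm. Partial Differential Equations {\bf
18} (1993), 505--531.

\bibitem{Z1} A.~Zlato\v s, {\it Quenching and propagation of combustion
without ignition temperature cutoff}, Nonlinearity {\bf 18} (2005),
1463--1475.

\bibitem{Z2} A.~Zlato\v s, {\it Diffusion in fluid flow: dissipation
enhancement by flows in 2D}, Comm. Partial Differential Equations {\bf 35}
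(2010), 496--534.

\end{thebibliography}

\end{document}
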